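# Sharp packing bounds in Grassmann and Stiefel manifolds of growing rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order, the largest minimal geodesic distance of $2^{nR}$ points in the complex Grassmann manifold $G_{k,n}$ when $k\to\infty$ and $k/n\ll R\ll k$. It equals the root mean square distance of two random points. The same holds in the Stiefel manifold $V_{k,n}$ if $k/n\to0$ or $k/n\to1$. At lower rates the optimum in $G_{k,n}$ and $U(n)$ is also found; for $k$ proportional to $n$ it exceeds the Gilbert–Varshamov distance by a constant factor. For fixed $k$, the Gilbert–Varshamov cardinality is improved in both families by a factor $\frac12D\ln D$, where $D$ is the dimension.

## I. Introduction

The starting point of this work is Henkel's paper [1] on packings in the manifold $G_{k,n}$ of $k$-dimensional subspaces of $\mathbb C^n$ and the manifold $V_{k,n}$ of orthonormal $k$-frames. Let $M$ be one of them, $D$ its real dimension, $r$ its geodesic distance, and $v(\delta)$ the normalized volume of a closed ball of radius $\delta$. For an integer $N=2^{nR}\ge2$, let $r_0$ be the largest minimal distance of a packing with $N$ points. Volume comparison gives
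$$v(\delta)\le 1/N\ \Longrightarrow\ r_0\ge\delta\quad\text{(Gilbert–Varshamov)},\qquad v(r_0/2)\le1/N\quad\text{(Hamming)}.\tag{1}$$

Henkel's main theorem derives from (1) a lower bound for $r_0$ which is at least $2^{-nR/D}$ for all $(k,n)$, and which tends to $\sqrt k\,2^{-R/2k}$ for fixed $k$ as $n\to\infty$. For fixed $k$, Barg and Nogin [2] found the exact exponent of $v$ in $G_{k,n}$, which gives the larger limit $\sqrt k\arcsin2^{-R/2k}$. Upper bounds for fixed $k$ and the chordal distance were improved in [3], [4]. For growing $k$, Szarek [5] estimated packing radii up to constant factors, and chordal volumes and packings were studied in [6]–[8]. These results leave the leading constant of $r_0$ open when $k$ is proportional to $n$.

The aim here is to find that constant. Write $a\ll b$ for $a/b\to0$. As $k\to\infty$ and $k/n\to\lambda$, Theorem IV.1 gives the following limits of $r_0^2/k$.

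| $M$ | $1\ll\ln N\ll k$ | $k\ll\ln N\ll nk$ |
|---|---|---|
| $G_{k,n}$, $0\le\lambda\le\frac12$ | $\frac{\pi^2}4(1-\lambda)$ | $\omega(\lambda)$ |
| $V_{k,n}$, $\lambda=1$ | $\pi^2/4$ | $\pi^2/6$ |
| $V_{k,n}$, $\lambda=0$ | not treated | $\pi^2/4$ |

Here $\omega(0)=\pi^2/4$, and for $0<\lambda\le\frac12$
$$\omega(\lambda)=\frac1{\pi\lambda}\int_{\arcsin(1-2\lambda)}^{\pi/2}\theta^2\sqrt{1-\frac{(1-2\lambda)^2}{\sin^2\theta}}\;d\theta ,\qquad \omega(\tfrac12)=\frac{\pi^2}{12}.\tag{2}$$

In the right column the lower bound is (1) combined with concentration of measure. The main new step is the matching upper bound. The usual Plotkin argument cannot supply it, because the invariant measure does not maximize the mean of $r^2$, as the left column shows. (For this phenomenon on spheres see [9].) We write $r^2$ instead as a positive mixture of negative logarithms of positive definite determinants, and use those determinants to reweight the pairs of a packing.

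For fixed $k$, the regime of Henkel's limit formula, Theorem IV.3 improves on (1) itself by an unbounded factor in cardinality. It extends to both families the gain proved for spherical codes by Campos, Jenssen, Michelen and Sahasrabudhe [10].

Section II relates the distances to determinants. Section III proves the finite-dimensional bounds and compares them with earlier ones. Section IV contains the main theorems, and Section V lists what remains open. Two technical proofs are placed in the appendices.

## II. The complex Stiefel and Grassmann manifolds

We use the metrics of [1]. Both manifolds are quotients of $U(n)$, and
$$r(x,y)=\min\{\|Z\|_F/\sqrt2:\ Z^\dagger=-Z,\ e^Zx=y\}.$$
The projections $U(n)=V_{n,n}\to V_{k,n}\to G_{k,n}$ do not increase distances and preserve the invariant probability measures. All integrals over $M$ refer to these measures. Put
$$r_*^2=\iint r(x,y)^2\,dx\,dy .$$
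A kernel is called *positive* if all its Gram matrices are positive semidefinite. Products and pointwise limits of positive kernels are positive.

### A. The Stiefel manifold $V_{k,n}$

No closed formula for $r$ is available here; see [11] for estimates by the Frobenius distance. We need an estimate by a determinant. Its proof uses the Cayley transform, a familiar tool in optimization on $V_{k,n}$ [12].

**Proposition II.1.** *Let $\Phi,\Psi\in V_{k,n}$ and $T=\Phi^\dagger\Psi$, with $\det(1+T)\ne0$. Define $\theta\in[0,\pi)$ by $\cos^{2k}(\theta/2)=|\det\frac{1+T}2|$. Then*
$$r(\Phi,\Psi)^2\le k\theta^2\le\frac{\pi^2}4k-\pi\ln|\det(1+T)|.\tag{3}$$

*Proof.* By invariance take $\Phi=\binom10$ and $\Psi=\binom TS$, so that $S^\dagger S=1-T^\dagger T$. Set
$$B=S(1+T)^{-1},\qquad A=(T-1)(1+T)^{-1}+B^\dagger B,\qquad Z=\begin{pmatrix}A&-B^\dagger\\B&0\end{pmatrix}.$$
Then $A=(1+T^\dagger)^{-1}(T-T^\dagger)(1+T)^{-1}$, so $Z$ is skew-Hermitian. Also $Z(\Phi+\Psi)=\Psi-\Phi$. Hence the unitary matrix $W=(1-Z)^{-1}(1+Z)$ maps $\Phi$ to $\Psi$.

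The rank of $Z$ is at most $2k$. Write its nonzero eigenvalues, padded with zeros, as $i\tan(\varphi_j/2)$, where $1\le j\le2k$ and $|\varphi_j|<\pi$. The corresponding eigenvalues of $W$ are $e^{i\varphi_j}$, so $r^2\le\frac12\sum\varphi_j^2$. Moreover
$$\prod_j\frac1{\cos(\varphi_j/2)}=|\det(1-Z)|=|\det(1-A+B^\dagger B)|=\Big|\det\frac{1+T}2\Big|^{-1}.$$

As a function of $u=-\ln\cos(\varphi/2)$, the quantity $\varphi^2$ is concave, since its derivative $4\varphi/\tan(\varphi/2)$ decreases on $(0,\pi)$. Jensen's inequality gives the first bound in (3). The second is the tangent line at $\theta=\pi/2$, namely $\theta^2\le\frac{\pi^2}4+2\pi(u-\frac12\ln2)$. ∎

The fibres of $U(n)\to V_{k,n}$ have diameter at most $\pi\sqrt{(n-k)/2}$. Lifting and projecting packings therefore shows, for equal $N$,
$$0\le r_0(U(n))-r_0(V_{k,n})\le\pi\sqrt{(n-k)/2}.\tag{4}$$

### B. The Grassmann manifold $G_{k,n}$

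We always assume $k\le n/2$ for $G_{k,n}$. Two subspaces have principal angles $\theta_1,\dots,\theta_k\in[0,\pi/2]$, and $r^2=\sum\theta_i^2$.

The unitary group can be treated at the same time. Send $U$ to the column span of $\binom1U$ in $G_{n,2n}$. If $U^\dagger V$ has eigenvalues $e^{i\varphi_j}$ with $|\varphi_j|\le\pi$, the two spans have principal angles $|\varphi_j|/2$. We call $M=G_{k,n}$ and $M=U(n)$ (where $k=n$) the *symmetric cases*. In both,
$$r^2=\eta\sum_{i=1}^k\theta_i^2,\qquad \eta=1\ \text{for }G_{k,n},\quad\eta=2\ \text{for }U(n).\tag{5}$$
For $t>0$ define the invariant kernel
$$K_t(x,y)=\prod_{i=1}^k\frac{t+\cos^2\theta_i}{t+1},\qquad\kappa_t=\iint K_t .$$
Note that $K_t>0$ and $K_t(x,x)=1$.

**Lemma II.2.** *In the symmetric cases $K_t$ and $K_t-\kappa_t$ are positive kernels, and $\kappa_t\ge4^{-n}$.*

*Proof.* Let $P,Q$ be the orthogonal projections onto the two subspaces. Then
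$$(t+1)^kK_t=\sum_{j=0}^kt^{k-j}\operatorname{tr}(\Lambda^jP\,\Lambda^jQ),$$
so $K_t(x,y)=\langle\xi(x),\xi(y)\rangle$ for a continuous vector-valued map $\xi$. Let $\bar\xi=\int\xi$. By invariance $\langle\xi(x),\bar\xi\rangle=\kappa_t$ for all $x$. Hence $K_t-\kappa_t=\langle\xi(x)-\bar\xi,\xi(y)-\bar\xi\rangle$.

Finally, $K_t\ge\prod\cos^2\theta_i=\operatorname{tr}(\Lambda^kP\,\Lambda^kQ)$, so $\kappa_t\ge\|\int\Lambda^kP\|_F^2$. The operator $\int\Lambda^kP$ has trace one and acts on a space of dimension $\binom nk$ or $\binom{2n}n$. Its squared norm is therefore at least $4^{-n}$. ∎

The geodesic distance is recovered from these kernels as follows.

**Proposition II.3.** *For every integer $l\ge1$ there are $2l+1$ pairs of positive numbers $(\alpha_j,t_j)$ such that, in the symmetric cases,*
$$\Big|r^2+\sum_j\alpha_j\ln K_{t_j}\Big|\le60\,k\,e^{-\pi\sqrt l/2}\quad\text{on }M\times M.\tag{6}$$

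*Proof.* See Appendix A. ∎

We also need the asymptotics of $r_*$. The eigenvalue angles of a Haar unitary matrix have uniform mean density, so $r_*^2=\pi^2n/6$ in $U(n)$.

In $G_{k,n}$ let $k\to\infty$ and $k/n\to\lambda>0$. The mean empirical distribution of the $\cos^2\theta_i$ converges to Wachter's law [13], [14], which has density
$$\frac{\sqrt{x(4\lambda(1-\lambda)-x)}}{2\pi\lambda\,x(1-x)}\quad\text{on }[0,4\lambda(1-\lambda)].$$
Substituting $x=\cos^2\theta$ gives
$$r_*^2/k\to\omega(\lambda).\tag{7}$$
This also holds for $\lambda=0$, because the mean of $\frac1k\sum\cos^2\theta_i$ is $k/n$.

## III. Bounds for the minimal distance

### A. Volume and coordinate bounds

The first bound is a standard consequence of concentration of measure.

**Proposition III.1.** *In every $G_{k,n}$ and $V_{k,n}$ we have $r_0\ge r_*-9\sqrt R$. Moreover $v(r_*+s)\ge1-e^{-ns^2/15}$ for $s>0$.*

*Proof.* If $f$ is $L$-Lipschitz on $U(n)$ for the Frobenius distance, then $\Pr(f\ge\mathbb Ef+s)\le e^{-ns^2/12L^2}$ [15, Appendix]. The function $f(U)=r(x,Ux)$ is Lipschitz with $L^2=\pi^2/8$, so both its tails are at most $e^{-ns^2/15}$. Since $\mathbb Ef\le r_*$, the second claim follows.

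Integrating the tails gives $\operatorname{Var}f\le30/n\le30R$, hence $\mathbb Ef\ge r_*-\sqrt{30R}$. By (1), $r_0\ge\mathbb Ef-\sqrt{15R\ln2}$. Finally $\sqrt{30}+\sqrt{15\ln2}<9$. ∎

So the Gilbert–Varshamov bound never certifies a distance above $r_*+O(n^{-1/2})$. Small packings do better. Put $\omega^\circ=\frac{\pi^2}4(1-\frac kn)$ for $G_{k,n}$ and $\omega^\circ=\frac{\pi^2}4$ for $U(n)$. The upper half of the next statement is the simplex bound of [16].

**Proposition III.2.** *In the symmetric cases*
$$\omega^\circ k-\frac{\pi^2}4\sqrt{2k\ln N}\ \le\ r_0^2\ \le\ \omega^\circ k\,\frac N{N-1}.\tag{8}$$

*Proof.* We have $\theta^2\le\frac{\pi^2}4\sin^2\theta$ on $[0,\pi/2]$ and $\sum\sin^2\theta_i=k-\operatorname{tr}PQ$. Summed over all ordered pairs of the packing, $\operatorname{tr}PQ$ gives $\|\sum P\|_F^2$. This is at least $N^2k^2/n$ for $G_{k,n}$, and at least $N^2n/2$ for $U(n)$. Averaging over distinct pairs gives the upper bound.

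For the lower bound let $s=\sqrt{k\ln N/2}$. Coordinate subspaces indexed by $k$-sets $I,J$ have $r^2=\frac{\pi^2}4(k-|I\cap J|)$. Hoeffding's inequality for sampling without replacement [17] shows that, for fixed $I$, a fraction at most $e^{-2s^2/k}=1/N$ of all $J$ have $|I\cap J|\ge k^2/n+s$. If the lower bound in (8) is positive, greedy selection yields the required $N$ subspaces.

In $U(n)$ use diagonal sign matrices, for which $r^2$ is $\pi^2/2$ times the Hamming distance. A fraction at most $1/N$ of them lie within Hamming distance $n/2-s$ of a given one. Again select greedily. ∎

### B. Determinant bounds

Summing a positive kernel over a code is Delsarte's method [18]. The next lemma uses it to produce a single distribution on pairs that is favourable for several kernels at once.

**Lemma III.3.** *In a symmetric case let $\mathcal C\subset M$ have $N$ points, and let $t_1,\dots,t_m>0$. Let $p$ be the probability distribution on $\mathcal C\times\mathcal C$ proportional to $\prod_jK_{t_j}$. Then*
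$$\mathbb E_p\ln K_{t_j}\ge\iint\ln K_{t_j}\quad\text{for every }j,\qquad\sum_{x\in\mathcal C}p(x,x)\le\frac{4^{nm}}N .$$

*Proof.* For $I\subset\{1,\dots,m\}$ put $S_I=\sum_{x,y\in\mathcal C}\prod_{i\in I}K_{t_i}(x,y)$. If $j\notin I$, the kernel $(K_{t_j}-\kappa_{t_j})\prod_{i\in I}K_{t_i}$ is positive by Lemma II.2. Therefore
$$S_{I\cup\{j\}}\ge\kappa_{t_j}S_I.\tag{9}$$
Taking $I$ to be the complement of $\{j\}$ gives $\mathbb E_p(1/K_{t_j})\le1/\kappa_{t_j}$. Two applications of Jensen's inequality yield
$$\mathbb E_p\ln K_{t_j}\ge-\ln\mathbb E_p(1/K_{t_j})\ge\ln\kappa_{t_j}\ge\iint\ln K_{t_j}.$$
Iterating (9) from $S_\emptyset=N^2$ shows that the total weight is at least $N^24^{-nm}$. The diagonal has weight $N$. ∎

**Proposition III.4.** *In the symmetric cases $r_0^2\le r_*^2+300\,k\,e^{-\sqrt R/2}$.*

*Proof.* By (5), $r_0^2<5k$. This proves the claim for $R<64$, since $300e^{-4}>5$.

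For $R\ge64$ let $l=\lfloor R/8\rfloor$. Then $l\ge7R/64$, so $\pi\sqrt l\ge\sqrt R$. Apply Lemma III.3 to an optimal packing and the $m=2l+1$ parameters of Proposition II.3. Since the $\alpha_j$ are positive, using (6) once under $p$ and once under the invariant measure gives
$$\mathbb E_p\,r^2\le r_*^2+120\,k\,e^{-\sqrt R/2}.$$
The diagonal has probability $\delta\le2^{-n(R-4l-2)}\le2^{2-R/2}$, so $5\delta\le e^{-\sqrt R/2}$. Off the diagonal $r\ge r_0$. Hence $r_0^2\le\mathbb E_p\,r^2+5k\delta$, and the claim follows. ∎

At moderate rates a single infinite product gives a better estimate. On $U(n)$, products of this type occur among Voiculescu's characters of $U(\infty)$ [19].

**Proposition III.5.** *In the symmetric cases, if $\ln N\ge3k$, then*
$$r_0^2\le r_*^2\Big(1-\frac{k+1}{\ln N}\Big)^{-1}.$$

*Proof.* Put $\beta=(\ln N-k-\ln2)/r_*^2$. Since $r_*^2\le\pi^2k/4$, we have $\beta\ge1/\pi$, so $h=2/(\eta\beta)\le2\pi$. Let
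$$\vartheta(\varphi)=\sum_{m\in\mathbb Z}e^{-(\varphi+2\pi m)^2/2h}.$$
By Poisson summation and Jacobi's triple product,
$$\frac{\vartheta(2\theta)}{\vartheta(0)}=\prod_{j\ge1}\frac{|1+z_je^{2i\theta}|^2}{(1+z_j)^2}=\prod_{j\ge1}\frac{t_j+\cos^2\theta}{t_j+1},\qquad z_j=e^{-(j-\frac12)h},\quad t_j=\frac{(1-z_j)^2}{4z_j}.$$
Thus $K=\prod_i\vartheta(2\theta_i)$ is a continuous invariant positive kernel. As in Lemma II.2, $K-\iint K$ is positive too.

For $0\le\varphi\le\pi$ we have $1\le e^{\varphi^2/2h}\vartheta(\varphi)\le2\sum_{m\ge0}e^{-\pi m^2}<e$. Hence $e^{-\beta r^2}\le K\le e^ke^{-\beta r^2}$. Summing over an optimal packing and using Jensen's inequality,
$$2e^kN=N^2e^{-\beta r_*^2}\le N^2\iint K\le\sum_{x,y}K(x,y)\le e^k\big(N+N^2e^{-\beta r_0^2}\big).$$
So $\beta r_0^2\le\ln N$, which gives the claim. ∎

**Proposition III.6.** *In every $V_{k,n}$, if $N>2^k$, then*
$$r_0^2\le\frac{\pi^2}4k-\pi\ln(1-2^k/N).$$

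*Proof.* Expanding in exterior powers and keeping the term $j=0$,
$$\sum_{\Phi,\Psi\in\mathcal C}\det(1+\Phi^\dagger\Psi)=\sum_{j=0}^k\Big\|\sum_{\Phi\in\mathcal C}\Lambda^j\Phi\Big\|_F^2\ge N^2 .$$
The diagonal contributes $2^kN$. Some distinct pair therefore has $|\det(1+\Phi^\dagger\Psi)|\ge1-2^k/N$. Apply (3). ∎

### C. Comparisons with related results in the literature

For fixed $R$ and $k$ proportional to $n$, the best earlier upper bound known to us is the simplex bound in (8). The Hamming bound gives only about $2r_*$. The table shows asymptotic bounds on $r_0/\sqrt k$ at $R=10$, one of the rates tabulated in [1].

| $M$ | lower bound | Proposition III.5 | simplex bound |
|---|---|---|---|
| $G_{k,2k}$ | 0.906 | 0.942 | 1.111 |
| $U(k)$ | 1.282 | 1.387 | 1.571 |

Henkel's closed form $2^{-nR/D}$ is always below $1$, while the true value in these cases has order $\sqrt k$.

The embedding of [4] transfers upper bounds for spherical codes, including the recent ones of [20], to the chordal distance. Those bounds become effective when $\ln N$ has order $D$. They do not address the range $\ln N\ll D$ considered here.

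## IV. Analysis of the bounds

**Theorem IV.1.** *Let $N=2^{nR}\ge2$.*

*(a) In $G_{k,n}$ and $U(n)$, for all dimensions and rates,*
$$r_*-9\sqrt R\ \le\ r_0\ \le\ \sqrt{r_*^2+300\,k\,e^{-\sqrt R/2}}.$$
*In $V_{k,n}$ the same lower bound holds, and $r_0^2\le\frac{\pi^2}4k+\pi\ln2$ whenever $N\ge2^{k+1}$.*

*(b) Let $k\to\infty$, $k/n\to\lambda$ and $k/n\ll R\ll k$. Then*
$$\frac{r_0^2}k\longrightarrow\begin{cases}\omega(\lambda)&\text{in }G_{k,n},\ 0\le\lambda\le\frac12,\\ \pi^2/4&\text{in }V_{k,n},\ \lambda=0,\\ \pi^2/6&\text{in }V_{k,n},\ \lambda=1.\end{cases}$$

*(c) Let $k/n\to\lambda$, $N\to\infty$ and $R\ll k/n$. Then $r_0^2/k\to\frac{\pi^2}4(1-\lambda)$ in $G_{k,n}$. If $\lambda=1$, then $r_0^2/k\to\frac{\pi^2}4$ in $V_{k,n}$.*

For $\lambda=0$, part (b) includes every fixed rate $R>0$. For $\lambda>0$ the rate may grow arbitrarily slowly. At a fixed rate, (a) locates $r_0^2/k$ in the symmetric cases to within $300e^{-\sqrt R/2}+o(1)$.

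*Proof.* Part (a) collects Propositions III.1, III.4 and III.6.

In (b), $R\ll k$ gives $r_0\ge r_*-o(\sqrt k)$. There are four cases.

1. For $G_{k,n}$ with $\lambda>0$, and for $U(n)$, we have $R\to\infty$. Then (a) gives $r_0^2=r_*^2+o(k)$. Use (7) and $r_*^2(U(n))=\pi^2n/6$.
2. For $G_{k,n}$ with $\lambda=0$, use (7) and the diameter bound $r_0^2\le\pi^2k/4$.
3. For $V_{k,n}$ with $\lambda=0$, we have $r_*(V_{k,n})\ge r_*(G_{k,n})$, which gives the lower bound. Since $nR/k\to\infty$, eventually $N\ge2^{k+1}$, and (a) gives the upper bound.
4. For $V_{k,n}$ with $\lambda=1$, use (4) and the result for $U(n)$.

In (c) we have $\ln N\ll k$. Apply (8), and then (4) for the Stiefel manifold. ∎

For $\lambda>0$ the limits in (c) are strictly larger than those in (b). Indeed, $\theta^2<\frac{\pi^2}4\sin^2\theta$ on $(0,\pi/2)$, and $\sin^2\theta$ has mean $1-\lambda$ under Wachter's law. Packing sizes therefore have two thresholds.

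**Corollary IV.2.** *In a symmetric case let $k\to\infty$ and $k/n\to\lambda>0$. Denote the limits in (b) and (c) by $\sigma_1<\sigma_2$. For fixed $\sigma>0$, let $A$ be the largest size of a packing with minimal distance at least $\sqrt{\sigma k}$. Then*
$$\ln A=\Omega(n^2)\ \text{ if }\sigma<\sigma_1,\qquad\ln A=\Theta(n)\ \text{ if }\sigma_1<\sigma<\sigma_2,\qquad A=O(1)\ \text{ if }\sigma>\sigma_2 .$$
*In the middle range the Gilbert–Varshamov quantity $1/v(\sqrt{\sigma k})$ tends to $1$.*

*Proof.* For $\sigma<\sigma_1$, use the lower bound in (a) with $R$ a small multiple of $k$. For $\sigma>\sigma_1$, use the upper bound in (a) with $R$ a large constant. For $\sigma<\sigma_2$, use (8) with $\ln N$ a small multiple of $k$. For $\sigma>\sigma_2$, use (8) with $N$ a large constant. The last claim follows from Proposition III.1. ∎

In particular, (b) fails at small fixed rates when $\lambda>0$. For example, in $U(n)$ the bound (8) beats the Gilbert–Varshamov distance by a constant factor for every fixed $R\le0.08$.

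It remains to consider fixed $k$.

**Theorem IV.3.** *Fix $k$ and $\theta\in(0,\pi/2)$, and put $\delta=\theta\sqrt k$. In both $G_{k,n}$ and $V_{k,n}$, as $n\to\infty$, we have $v(\delta)=n^{O(1)}(\sin\theta)^{2nk}$, and there are packings with minimal distance greater than $\delta$ and cardinality at least*
$$(1-o(1))\,\frac{D\ln D}{2\,v(\delta)} .$$

*Proof.* See Appendix B. ∎

The exponent of $v$ is that of Barg and Nogin. It already gives $\liminf r_0\ge\sqrt k\arcsin2^{-R/2k}$ in both families, which exceeds Henkel's limit. The factor $\frac12D\ln D$ goes beyond the Gilbert–Varshamov bound with the exact volume.

### A. Final remarks and application to coding theory

For space-time codes with $k$ antennas and block length $n$, Henkel scales distances by $\sqrt{n/k}$ to keep the power per time step constant. He obtains a lower bound on the squared scaled distance that grows linearly with $n$.

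For the geodesic distance, Theorem IV.1(b) gives the exact slope: the optimal value of $\frac nkr_0^2$ is asymptotic to $n$ times the limit in (b). With many antennas, long blocks therefore raise the squared distance per time step by exactly a factor $3$ over $G_{k,2k}$, and by a factor $3/2$ over $U(k)$.

## V. Conclusions

For $k\to\infty$ and $k/n\ll R\ll k$, the optimal geodesic distance has been found to first order in all Grassmann manifolds, and in Stiefel manifolds with $k/n\to0$ or $1$. At small rates with $k$ proportional to $n$, and for fixed $k$, the Gilbert–Varshamov bound has been improved. Three questions are not settled here.

1. For $V_{k,n}$ with $k/n\to\lambda\in(0,1)$ and $1\ll R\ll k$, Theorem IV.1 and (4) give only $r_*^2-o(k)\le r_0^2\le\min(\pi^2k/4,\pi^2n/6)+o(k)$.
2. For $\lambda>0$, we do not know whether the limit in (b) is exact at all sufficiently large fixed rates.
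3. For $R$ of order $k$, which includes fixed $k$ and $R$, the optimal exponent remains unknown, as it does for spherical codes.

## Appendix A. Approximation of the squared distance

We prove Proposition II.3. For $0\le\theta\le\pi/2$,
$$\theta^2=-\int_0^\infty\ln\Big(1-\frac{\sin^2\theta}{\cosh^2s}\Big)\,ds.\tag{A.1}$$
Both sides vanish at $\theta=0$. For $0<\theta<\pi/2$, the substitution $w=\tanh s$ shows that the derivative of the right side is
$$\int_0^1\frac{\sin2\theta\;dw}{\cos^2\theta+w^2\sin^2\theta}=2\theta .$$
The case $\theta=\pi/2$ follows by monotone convergence.

Put $x=\cos^2\theta$ and $\sinh s=e^y$. Then (A.1) becomes $\theta^2=\int_{\mathbb R}g(y)\,dy$, where
$$g(y)=(1+e^{-2y})^{-1/2}\ln\frac{e^{2y}+1}{e^{2y}+x}=(1+e^{-2y})^{-1/2}\int_x^1\frac{d\xi}{\xi+e^{2y}} .$$
In the strip $|\operatorname{Im}y|<\pi/4$ the numbers $e^{\pm2y}$ have positive real part. So $g$ is analytic there. With $u=\operatorname{Re}y$, uniformly in $x\in[0,1]$,
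$$|g(y)|\le\min(1,e^u)\operatorname{arsinh}(e^{-2u})\le(1+2|u|)e^{-|u|}\le2e^{-|u|/2}.$$

We use the error bound for the trapezoidal rule [21, Theorem 5.1]. If $g$ is analytic for $|\operatorname{Im}y|<a$, tends to zero uniformly at infinity there, and has $L^1$-norm at most $L$ on each horizontal line, then
$$\Big|h\sum_{j\in\mathbb Z}g(jh)-\int_{\mathbb R}g\Big|\le\frac{2L}{e^{2\pi a/h}-1}.$$
Take $a=\pi/4$, $L=8$ and $h=\pi/\sqrt l$. The error is at most $16/(e^{\pi\sqrt l/2}-1)$. Dropping the terms with $|j|>l$ adds at most $8e^{-lh/2}=8e^{-\pi\sqrt l/2}$. Hence
$$\Big|\theta^2-h\sum_{|j|\le l}g(jh)\Big|\le30\,e^{-\pi\sqrt l/2}.$$
Summing over the principal angles gives (6), with $t_j=e^{2jh}$ and $\alpha_j=\eta h(1+e^{-2jh})^{-1/2}$. ∎

## Appendix B. Packings for fixed $k$

We prove Theorem IV.3 by the sampling scheme of [10]. The additional input is an estimate for intersections of balls. The constants $C,c>0$ depend only on $k$ and $\theta$, and $n$ is large. Put $s=\sin^2\theta$. Let $\rho(x,y)\le r(x,y)$ be the Grassmann distance between the subspaces belonging to $x,y\in M$.

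Let $F$ be a fixed $n\times q$ matrix with orthonormal columns, where $q\in\{k,2k\}$. If $Z$ is uniform in $V_{k,n}$, then $T=F^\dagger Z$ has density
$$\gamma\det(1-T^\dagger T)^{n-q-k}\tag{B.1}$$
on the operator norm unit ball [14]. We have $c\le\gamma\le n^C$, since the determinant factor is at most $1$ everywhere and at least $c$ for $\|T\|\le n^{-1/2}$.

### A. Volumes of balls

Take $q=k$ and suppose $\|T-(\cos\theta+\frac1n)1\|\le\frac1n$. All singular values of $1+T$ are then at least $1+\cos\theta$, so $r(F,Z)\le\delta$ by Proposition II.1. These matrices $T$ have Lebesgue measure at least $n^{-C}$, and they satisfy $\det(1-T^\dagger T)\ge(s-C/n)^k$. In $V_{k,n}$, and hence also in $G_{k,n}$, it follows that
$$v(\delta)\ge n^{-C}s^{nk}.\tag{B.2}$$

Next we show that the normalized volume of an intersection satisfies
$$\operatorname{vol}\big(B(x,\delta)\cap B(y,\delta)\big)\le n^Cs^{nk}e^{-cn\rho(x,y)^2}.\tag{B.3}$$
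Let $P,Q$ be the projections belonging to $x,y$, and let $\rho_1\le\dots\le\rho_k$ be their principal angles. Choose $F$ with $2k$ columns whose span contains both subspaces.

Suppose $Z$ represents a point of the intersection. The function $u\mapsto\cos\sqrt u$ is convex and decreasing on $[0,\pi^2/4]$. So the principal angles $\theta_i$ between $Z$ and $x$ satisfy $\sum\cos\theta_i\ge k\cos\theta$. By Cauchy–Schwarz, $\operatorname{tr}Z^\dagger PZ\ge k(1-s)$. The same holds for $Q$.

The $k$ largest eigenvalues of $(P+Q)/2$ are $\mu_i=\cos^2(\rho_i/2)$. Let $\tau_1\ge\dots\ge\tau_k$ be the eigenvalues of $T^\dagger T$. Von Neumann's trace inequality gives $\sum\mu_i\tau_i\ge k(1-s)$. Put
$$a=\max_{0\le\tau<1}\big(\ln(1-\tau)+\tau/s\big)=1/s-1+\ln s>0 .$$
Since $\ln(1-\tau_i)\le\mu_i\ln(1-\tau_i)\le\mu_i(a-\tau_i/s)$, we obtain
$$\ln\det(1-T^\dagger T)\le k\ln s-a\sum_i\sin^2(\rho_i/2)\le k\ln s-a\rho(x,y)^2/\pi^2 .$$
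Now (B.1) gives (B.3). Taking $x=y$ and comparing with (B.2) proves the volume formula of the theorem.

Finally set $\rho_0=n^{-1/2}\ln n$. By (B.1) with $q=k$, the set $\{y:\rho(x,y)\le\rho_0\}$ has normalized volume at most
$$w=n^C\rho_0^{2k(n-2k)},\qquad\ln(1/w)\sim kn\ln n .$$

### B. Selection of the packing

We use the following result [10, Theorem 1.3]. A graph on $L$ vertices with maximal degree at most $\Delta$, in which any two vertices have at most $2^{-7}\Delta(\ln\Delta)^{-7}$ common neighbours, has an independent set of size at least $(1-o(1))L\ln\Delta/\Delta$ as $\Delta\to\infty$.

Sample $L=\lceil1/(nw)\rceil$ independent uniform points of $M$, and join two of them if their distance is at most $\delta$. Put $\Delta=(1+1/n)Lv(\delta)$. By (B.2), $\ln\Delta\sim\ln L\sim kn\ln n$. With probability tending to one, the following three statements hold.

1. All degrees are at most $\Delta$. By Chernoff's bound, the failure probability at one vertex is at most $e^{-c\Delta/n^2}$.
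2. Every pair with $\rho>\rho_0$ has at most $\Delta n^{-8}$ common neighbours. By (B.2) and (B.3), the conditional mean is at most $n^Ce^{-c\ln^2n}\Delta\le\Delta n^{-9}$. The failure probability for one pair is therefore at most $2^{-\Delta n^{-8}}$.
3. Only $o(L)$ points have another point within $\rho$-distance $\rho_0$. Their expected number is at most $L^2w\le2L/n$.

Delete the points counted in 3. Since $(\ln\Delta)^7\ll n^8$, the cited theorem applies to the remaining graph. It gives a packing with minimal distance greater than $\delta$ and size at least
$$(1-o(1))\frac{L\ln\Delta}\Delta=(1-o(1))\frac{kn\ln n}{v(\delta)} .$$
As $D\sim2kn$, this is the assertion. ∎
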